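\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\req}[1]{Eq.\,(\ref{#1})}
\newcommand{\Pt}{\widetilde{P}}

\title{A Short Proof of the Goal-Oriented Relative Entropy Bound via Comparison with Straight Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relative entropy bounds control the error that results from replacing an intractable stochastic model by a tractable one. Birrell, Katsoulakis, and Rey-Bellet obtained such a bound for the situation, typical on path-space, in which the relative entropy is only known to be dominated by an expectation under the intractable model. They also showed that evaluating the bound is a (quasi)convex optimization problem. In this note we give a short proof of their theorem, in full generality. We compare the objective function with a straight line, which amounts to comparing one exponential moment with $1$. The bound, the quasiconvexity, and the convexity then follow because the exponential function lies above its tangent and below its chords. The same comparison shortens a calculation of hitting-time bounds for perturbed Brownian motion.
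\end{abstract}

\section{Introduction}

Predictions about a stochastic system are usually computed from a baseline model, $P$, which is chosen for its tractability and only approximates a more faithful alternative model, $\Pt$. Uncertainty quantification (UQ) asks what can then be said about the mean of a quantity of interest (QoI), $F$, under $\Pt$. Answers in terms of the relative entropy, $R(\Pt\|P)$, were given in \cite{CD,DKPP}. For processes observed over an unbounded time horizon, however, this relative entropy is typically infinite. Birrell, Katsoulakis, and Rey-Bellet \cite{BKR} therefore restrict both models to a sub sigma-algebra, $\mathcal{G}$, for which $F$ is still measurable, and address the following problem:
\begin{align}\label{eq:problem}
\text{\bf Given }\,\,R(\Pt|_{\mathcal{G}}\|P|_{\mathcal{G}})\leq E_{\Pt}[G],\,\,\text{\bf bound }\,\,E_{\Pt}[F]\,\,\text{ using only expectations under $P$.}
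\end{align}
For instance, $F$ may be a hitting time, $\mathcal{G}$ the history up to that time, and $G$ an integral of the squared drift perturbation. The main theorem of \cite{BKR} (Theorem 2 there; we use the numbering of the arXiv version) solves (\ref{eq:problem}). It makes three assertions: a UQ bound in the form of a one-dimensional minimization, quasiconvexity of the objective function, and convexity of the objective function in the reciprocal variable.

Our purpose is to simplify the proof. There are two routes with which to compare:
\begin{enumerate}
\item In \cite{BKR}, the bound is derived from the Gibbs variational principle, by way of two limiting arguments and an intermediate theorem that is applied to a modified QoI. Convexity is obtained from H\"older's inequality together with the convexity of perspective functions. A further argument converts convexity into quasiconvexity.
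\item The shortest route that we know how to assemble from the literature also has three parts. One proves the Donsker--Varadhan change-of-measure inequality \cite{DV} by Jensen's inequality (see, e.g., \cite{Banerjee}) and applies it to $\pm cF+G$. One proves the log-convexity of $L^p$ norms in $1/p$ (see \cite[Section 1.11]{Tao}) and applies it to the function $e^{\pm F}$ and the measure $e^GdP$. Finally, one converts convexity into quasiconvexity as before.
\end{enumerate}
Here, all three assertions are read off from one identity, \req{eq:line}, for the gap between the objective function and an arbitrary straight line. The horizontal line at height $E_{\Pt}[F]$ gives the bound, general horizontal lines give quasiconvexity, and chords give convexity. Each of the two auxiliary theorems in the second route is thereby reduced to a pointwise property of $e^x$, and quasiconvexity is obtained on the way to convexity, with no argument of its own. The proof uses no variational principle, no Jensen or H\"older inequality, no auxiliary measure, and no limit.

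The individual devices are classical, and our contribution is only their arrangement into a single argument. Replacing Jensen's inequality by $e^x\geq 1+x$ corresponds to the Legendre form of the variational bound on relative entropy; see, e.g., \cite{NWJ}. Our use of chords is, in logarithmic coordinates, the proof of log-convexity in \cite[Section 1.11]{Tao} that normalizes both the function and the measure. The principle that a function is convex when all of its linear perturbations are quasiconvex is due to Crouzeix \cite{Crouzeix}; see also \cite{KL}. For constant $G$, the bound and its convex form are familiar from the entropic value-at-risk \cite{AJ}. Inequalities of the form $E_P[e^{X}]\leq 1$ are studied systematically in \cite{GPM}, and \cite{Bal} is a recent account of the Donsker--Varadhan formula for martingales on path-space.

We fix notation in Section \ref{sec:background} and prove the theorem in Section \ref{sec:main}. Section \ref{sec:example} contains an example. Appendix \ref{app:info} recovers the intermediate theorem of \cite{BKR}, which our proof does not need.

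\section{Background on Goal-Oriented Relative Entropy}\label{sec:background}

Throughout, $P$ and $\Pt$ are probability measures on $(\Omega,\mathcal{F})$ and $\mathcal{G}\subset\mathcal{F}$ is a sub sigma-algebra. A QoI may take values in $\overline{\mathbb{R}}=[-\infty,\infty]$, and we set $e^{-\infty}=0$, $e^{\infty}=\infty$, $\log 0=-\infty$, and $\log\infty=\infty$. A function $g:(0,\infty)\to(-\infty,\infty]$ is quasiconvex if $\{g\leq a\}$ is an interval (possibly empty) for every $a\in\mathbb{R}$.

If $\Pt|_{\mathcal{G}}\ll P|_{\mathcal{G}}$, let $\rho=\rho_{\mathcal{G}}:\Omega\to[0,\infty)$ be a $\mathcal{G}$-measurable density. The goal-oriented relative entropy is then
\begin{align}
R_{\mathcal{G}}\equiv R(\Pt|_{\mathcal{G}}\|P|_{\mathcal{G}})=E_{\Pt}[\log\rho].
\end{align}
In the absence of absolute continuity, $R_{\mathcal{G}}=\infty$. Since $x\log x$ is bounded below, the negative part of $\log\rho$ is $\Pt$-integrable. Thus $R_{\mathcal{G}}<\infty$ means exactly that $\rho$ exists and $\log\rho\in L^1(\Pt)$. By the definition of a density, $\rho>0$ holds $\Pt$-a.s., and
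\begin{align}\label{eq:density}
E_P[e^X]\geq E_P[e^X1_{\rho>0}]=E_{\Pt}\left[e^{X-\log\rho}\right]
\end{align}
for every $\mathcal{G}$-measurable $X:\Omega\to\overline{\mathbb{R}}$.

\section{UQ Bounds via Comparison with Straight Lines}\label{sec:main}

We can now state and prove the main theorem of \cite{BKR}. It is asserted once with the upper signs and once with the lower signs.

\begin{theorem}[Birrell, Katsoulakis, and Rey-Bellet]\label{thm:main}
Suppose that $F:\Omega\to\overline{\mathbb{R}}$ and $G:\Omega\to\mathbb{R}$ are $\mathcal{G}$-measurable, that both belong to $L^1(\Pt)$, and that $R_{\mathcal{G}}\leq E_{\Pt}[G]$. Then
\begin{align}
\pm E_{\Pt}[F]&\leq\inf_{c>0}\left\{\frac{1}{c}\log E_P\left[\exp(\pm cF+G)\right]\right\}\label{eq:bound_c}\\
&=\inf_{\eta>0}\left\{\eta\log E_P\left[\exp(\pm\eta^{-1}F+G)\right]\right\}.\label{eq:bound_eta}
\end{align}
Both objective functions map $(0,\infty)$ into $(-\infty,\infty]$. The one in \eqref{eq:bound_c} is quasiconvex in $c$ and the one in \eqref{eq:bound_eta} is convex in $\eta$.
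\end{theorem}

\begin{proof}
We may replace $F$ by $-F$, so it suffices to treat the upper signs. Put $c=1/\eta$. The two objective functions then have a common value, $h(\eta)$, so their infima agree. For $a,b\in\mathbb{R}$, moving constants inside the expectation gives
\begin{align}\label{eq:line}
h(\eta)-(a+b\eta)=\eta\log M_{a,b}(c),\qquad M_{a,b}(c)\equiv E_P\left[e^{c(F-a)+G-b}\right]\in[0,\infty].
\end{align}
\begin{enumerate}
\item \emph{The bound.} Take $a=E_{\Pt}[F]$ and $b=0$. Since $R_{\mathcal{G}}<\infty$, we can use \req{eq:density}, followed by $e^x\geq 1+x$, to find
\begin{align}\label{eq:tangent}
M_{a,0}(c)\geq E_{\Pt}\left[1+c(F-a)+G-\log\rho\right]=1+E_{\Pt}[G]-R_{\mathcal{G}}\geq 1.
\end{align}
Hence $h(\eta)\geq E_{\Pt}[F]>-\infty$ for all $\eta>0$.

\item \emph{Quasiconvexity and convexity.} The integrand of $M_{a,b}$ is convex in $c$, and therefore so is $M_{a,b}$. Consequently,
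\begin{align}\label{eq:interval}
\{c>0:h(1/c)\leq a+b/c\}=\{c>0:M_{a,b}(c)\leq 1\}\,\,\text{ is an interval.}
\end{align}
The case $b=0$ is quasiconvexity in $c$. Next, let $\eta_0<\eta<\eta_1$ with $h(\eta_0)$ and $h(\eta_1)$ finite, and choose $a,b$ so that $h(\eta_i)=a+b\eta_i$ for $i=0,1$. The interval \eqref{eq:interval} contains $1/\eta_0$ and $1/\eta_1$, hence also $1/\eta$. Thus $h$ lies on or below each of its chords, i.e., $h$ is convex.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
Infinite values require no approximation. In \req{eq:tangent}, the functions $F$, $G$, and $\log\rho$ are all $\Pt$-integrable. At a point where $F$ is infinite, the integrand of $M_{a,b}$ is identically $0$ or identically $\infty$ on $c>0$, and so it is still convex. Finally, the convexity inequality for $h$ is automatic if $h(\eta_0)$ or $h(\eta_1)$ equals $\infty$.
\end{remark}

\begin{remark}
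For a progressively measurable process, $F_t$, and a stopping time, $\tau$, the path-space form of the bound in \cite{BKR} is the case $F=F_\tau$, $\mathcal{G}=\mathcal{F}_\tau$. The choice $F=G$, $c=\lambda-1$ gives the relative entropy estimate of \cite[Corollary 2]{BKR}, namely $R_{\mathcal{G}}\leq(\lambda-1)^{-1}\log E_P[e^{\lambda G}]$ for all $\lambda>1$.
\end{remark}

\section{Example: Perturbed Brownian Motion}\label{sec:example}

\req{eq:line} is also convenient in calculations: to certify $E_{\Pt}[F]\leq a$, it is enough to exhibit one $c>0$ with $M_{a,0}(c)\leq 1$. We illustrate this with the problem from \cite[Appendix G]{BKR}, which is solved there by computing a cumulant generating function through analytic continuation and then optimizing.

Let $x_t$ be the coordinate process on $C([0,\infty),\mathbb{R})$ and $\mathcal{F}_t$ its natural filtration. Fix $L>0$ and $0<\alpha<\mu$, and define $\tau=\inf\{t:x_t=L\}$. We consider:
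\begin{flalign}
&\text{\bf Baseline Model:} && W_t\equiv x_t-\mu t\text{ is a standard Wiener process under }P, &\\
&\text{\bf Alternative Models:} && R_{\mathcal{F}_{\tau\wedge n}}\leq\tfrac{1}{2}\alpha^2E_{\Pt}[\tau\wedge n]\,\text{ for all }n\in\mathbb{Z}^+, &\label{eq:alt}\\
&\text{\bf QoI:} && E_{\Pt}[\tau]. &
\end{flalign}
By Girsanov's theorem, the family \eqref{eq:alt} includes drift perturbations that are bounded by $\alpha$.

Set $a_\pm=L/(\mu\mp\alpha)$ and $c_\pm=\alpha(\mu\mp\alpha)>0$. Theorem \ref{thm:main}, with $\mathcal{G}=\mathcal{F}_{\tau\wedge n}$, $F=\tau\wedge n$, and $G=\frac{1}{2}\alpha^2(\tau\wedge n)$, gives
\begin{align}\label{eq:BM_n}
\pm\left(E_{\Pt}[\tau\wedge n]-a_\pm\right)\leq\frac{1}{c_\pm}\log E_P\left[e^{\ell_\pm(\tau\wedge n)}\right],\qquad \ell_\pm(t)\equiv\pm c_\pm(t-a_\pm)+\tfrac{1}{2}\alpha^2t.
\end{align}
Under $P$ we have $\tau<\infty$ and $W_\tau=L-\mu\tau$ almost surely, so that
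\begin{align}
\ell_\pm(\tau)=\mp\alpha W_\tau-\tfrac{1}{2}\alpha^2\tau.
\end{align}
Optional stopping for the non-negative martingales $\exp(\mp\alpha W_t-\alpha^2t/2)$ then shows that $E_P[e^{\ell_\pm(\tau)}]\leq 1$. The function $\ell_+$ is increasing and $\ell_-$ is decreasing. We may therefore let $n\to\infty$ in \req{eq:BM_n}, by monotone and bounded convergence, and conclude that
\begin{align}
\frac{L}{\mu+\alpha}\leq E_{\Pt}[\tau]\leq\frac{L}{\mu-\alpha}.
\end{align}
These are the bounds found in \cite{BKR}; they are attained by the constant drifts $\mu+\alpha$ and $\mu-\alpha$, respectively.

\appendix

\section{Proof of the Goal-Oriented Information Inequality}\label{app:info}

In \cite{BKR}, the following result (Theorem 1 there) precedes the main theorem, and its first part is used to prove it. Here the order is reversed.

\begin{corollary}\label{cor:info}
Let $\mathcal{G}\subset\mathcal{H}\subset\mathcal{F}$ be sub sigma-algebras.
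\begin{enumerate}
\item If $F:\Omega\to\overline{\mathbb{R}}$ is $\mathcal{G}$-measurable and $F\in L^1(\Pt)$ then, with the convention $-\infty+\infty\equiv\infty$,
\begin{align}
\pm E_{\Pt}[F]\leq\inf_{c>0}\left\{\frac{1}{c}\log E_P\left[e^{\pm cF}\right]+\frac{1}{c}R_{\mathcal{G}}\right\}.
\end{align}
The objective function is quasiconvex in $c$ and convex in $\eta=1/c$.
\item The data processing inequalities $R_{\mathcal{G}}\leq R_{\mathcal{H}}\leq R(\Pt\|P)$ hold.
\end{enumerate}
\end{corollary}

\begin{proof}
\begin{enumerate}
\item If $R_{\mathcal{G}}<\infty$, apply Theorem \ref{thm:main} with the constant function $G\equiv R_{\mathcal{G}}$. Otherwise the objective function is identically $\infty$.
\item It is enough to prove the first inequality, since the second is the same statement for the pair $\mathcal{H}\subset\mathcal{F}$. We may assume $R_{\mathcal{H}}<\infty$, in which case $\rho_{\mathcal{H}}$ and $\rho_{\mathcal{G}}$ both exist. Use \req{eq:density} on $\mathcal{H}$ with $X=\log\rho_{\mathcal{G}}$, and then $e^x\geq 1+x$:
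\begin{align}
1=E_P[\rho_{\mathcal{G}}]\geq E_{\Pt}\left[1+\log\rho_{\mathcal{G}}-\log\rho_{\mathcal{H}}\right]=1+R_{\mathcal{G}}-R_{\mathcal{H}}.
\end{align}
The last expectation can be split because $\log\rho_{\mathcal{H}}$ and the negative part of $\log\rho_{\mathcal{G}}$ are $\Pt$-integrable.\qedhere
\end{enumerate}
\end{proof}

\end{document}
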